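\documentclass[letterpaper,11pt]{amsart}

\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{question}[thm]{Question}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\def\Z{{\mathbf Z}}
\def\Q{{\mathbf Q}}
\def\C{{\mathbf C}}
\def\A{{\mathbf A}}
\def\cD{\mathcal{D}}
\def\cI{\mathcal{I}}
\def\cJ{\mathcal{J}}
\def\cL{\mathcal{L}}
\def\cO{\mathcal{O}}
\def\fra{\mathfrak{a}}
\def\frb{\mathfrak{b}}
\def\frc{\mathfrak{c}}
\def\frh{\mathfrak{h}}
\def\frm{\mathfrak{m}}
\def\frq{\mathfrak{q}}
\def\wa{\widetilde{\alpha}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\Gr}{Gr}
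\DeclareMathOperator{\dvg}{div}

\begin{document}

\title{The log canonical threshold and higher rational singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{14B05, 14F10, 14F18, 14J17}

\begin{abstract}
Let $f$ define a hypersurface $H$ in a smooth complex variety. Cluckers, Koll\'ar, and Musta\c{t}\u{a} proved that $\lct(f,J_f^2)$ detects whether $H$ has rational singularities, and that it bounds the minimal exponent $\wa(f)$ from below. We interpret $(f,J_f^2)$ as a denominator for one particular lift of $d/dt$ along $f$. We show that allowing all lifts of the powers of $d/dt$ turns their bound into an exact formula for $\wa(f)$, with no hypothesis on the singularities. In particular, $H$ has $k$-rational singularities if and only if the polar divisor of some lift of $(d/dt)^{k+1}$ has log canonical threshold $>1$. We also extend their criterion to complete intersections of any codimension, in ambient varieties that may be singular.
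\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a smooth $n$-dimensional complex variety, and let $H$ be the hypersurface defined by a nonzero, noninvertible $f\in\cO_X(X)$, with Jacobian ideal $J_f$. The main theorem of \cite{CKM} says that $\lct(f,J_f^2)>1$ when $H$ has rational singularities, and that $\lct(f,J_f^2)=\lct(f)$ otherwise.

Rational singularities are the first step of a hierarchy governed by the \emph{minimal exponent} $\wa(f)$, the smallest root of $b_f(-s)/(1-s)$, where $b_f$ is the Bernstein-Sato polynomial. Indeed, $H$ has $k$-rational singularities if and only if $\wa(f)>k+1$ (see \cite[Theorem~E]{MP2} or \cite[Appendix]{FL}). It has $k$-Du Bois singularities if and only if $\wa(f)\geq k+1$ (see \cite{MOPW} and \cite{JKSY}). By \cite[Theorem~1.2]{CKM}, we have
\begin{equation}\label{eq_CKM}
\wa(f)\geq\lct(f,J_f^2).
\end{equation}
The inequality can be strict already for Fermat hypersurfaces, and $\lct(f,J_f^2)$ does not detect the higher steps.

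Our main result is an exact version of (\ref{eq_CKM}), which detects every step. The problem is local along $H$. We therefore assume that $X=\Spec R$ has algebraic coordinates $x_1,\ldots,x_n$, with dual derivations $\partial_1,\ldots,\partial_n$, and that all critical points of $f$ lie on $H$.

The square of $J_f$ appears naturally when one lifts $d/dt$ along $f\colon X\to\A^1$. If $\eta$ is a generic linear combination of the $\partial_i$, then the vector field $\eta/\eta(f)$ is such a lift, and its divergence has denominator $\eta(f)^2$. This suggests the following definition.

\begin{defi}\label{def_lift}
Let $h_1,\ldots,h_N\in R$ be not all zero. Put $\Lambda=\C(T_1,\ldots,T_N)$, $R_\Lambda=R\otimes_{\C}\Lambda$, and $h=\sum_iT_ih_i$. A \emph{generic operator of order $\leq k$} is an operator
$$P=\sum_{|\beta|\leq k}\partial^{\beta}\circ g_{\beta},\quad\text{with}\quad g_{\beta}\in R_\Lambda[1/h],$$
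for some such $h$. It is a \emph{$k$-lift} if $P\big(\varphi(f)\big)=\varphi^{(k)}(f)$ for all $\varphi\in\C[t]$.
\end{defi}

Note that the coefficients are written to the right of the derivatives. We extend each divisorial valuation $v$ on $X$ by the rule $v(\sum_Ia_IT^I)=\min_Iv(a_I)$. The pole order of $P$ along $v$ is
$$d_P(v)=-\min_{\beta}v(g_{\beta}).$$
When $P$ is a $k$-lift, $d_P(v)$ is the value of $v$ on an effective divisor on a birational model of $X$, the \emph{polar divisor} of $P$ (see Lemma~\ref{lem_basic}). We consider the log canonical threshold of this divisor, and that of $f$ with respect to it:
$$\lct(P)=\inf_v\frac{A_X(v)}{d_P(v)},\qquad
\lct(P;f)=\sup\{c\in\Q\mid A_X(v)\geq d_P(v)+c\cdot v(f)\ \text{for all}\ v\}.$$
Here $A_X(v)$ is the log discrepancy, and $c$ is allowed to be negative.

\begin{thm}\label{thmA}
For every integer $k\geq 0$, we have
$$\max_P\,\lct(P;f)=\min\big\{\wa(f)-k,\,1\big\},$$
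where $P$ runs over the $k$-lifts. In particular, $\wa(f)=k+\max_P\lct(P;f)$ for all $k\geq\wa(f)-1$.
\end{thm}

For $k=0$, the only lift is $P=1$, and we recover the formula $\lct(f)=\min\{\wa(f),1\}$ of Lichtin and Koll\'ar. If $H$ is singular, then $\wa(f)\leq n/2$ (see \cite[Theorem~E]{MP1}), so any $k\geq\frac n2-1$ computes $\wa(f)$.

\begin{cor}\label{corB}
For every integer $k\geq 0$, the following hold:
\begin{enumerate}
\item[i)] $H$ has $k$-rational singularities if and only if $\lct(P)>1$ for some $(k+1)$-lift $P$.
\item[ii)] $H$ has $k$-Du Bois singularities if and only if $\lct(P)\geq 1$ for some $(k+1)$-lift $P$.
\end{enumerate}
\end{cor}

The inequality (\ref{eq_CKM}) is what Theorem~\ref{thmA} gives for one particular choice of lift:

\begin{prop}\label{propC}
For every $k\geq 0$, there is a $k$-lift $P$ such that $d_P(v)\leq k\cdot v(f,J_f^2)$ for all $v$ and
$$\lct(P;f)\geq\min\{\lct(f,J_f^2)-k,\,1\}.$$
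\end{prop}

One cannot improve (\ref{eq_CKM}) simply by adding to $(f,J_f^2)$ further universal polynomials in the derivatives of $f$: we show in Proposition~\ref{prop_universal} that any such enlargement violates the inequality.

The argument behind Proposition~\ref{propC} also extends the main theorem of \cite{CKM} in a second direction, this time with an explicit ideal. For an ideal $\fra$ on any variety $X$ and $r\geq 1$, let $J_r(\fra)$ be the ideal locally generated by all determinants $\det\big(\xi_i(f_j)\big)_{1\leq i,j\leq r}$. Here the $f_j$ are sections of $\fra$ and the $\xi_i$ are derivations of $\cO_X$.

\begin{thm}\label{thmD}
Let $X$ be a complex variety with Gorenstein rational singularities, $\fra$ a proper nonzero ideal of $\cO_X$, and $r\geq 1$. If $\frc=\fra+J_r(\fra)^2$, then
\begin{equation}\label{eq_mult}
\cJ(X,\fra^{\lambda})=\cJ(X,\frc^{\lambda})\quad\text{for}\quad 0\leq\lambda<r.
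\end{equation}
If, in addition, $\fra$ is locally generated by a regular sequence of length $r$ and defines the subscheme $Z$, then the following hold:
\begin{enumerate}
\item[i)] $Z$ has rational singularities if and only if $\lct(\frc)>r$. When this fails, $\lct(\frc)=\lct(\fra)$.
\item[ii)] If $Z$ is reduced and $\mu\colon\widetilde Z\to Z$ is a resolution, then $\mu_*\omega_{\widetilde Z}=\cJ(X,\frc^r)\cdot\omega_Z$.
\end{enumerate}
\end{thm}

For $X$ smooth and $r=1$, this contains \cite[Theorem~1.1 and Corollary~1.5]{CKM}. Assertion ii) also yields a test for rational singularities of all reduced Cohen-Macaulay schemes (see Corollary~\ref{cor_CM}).

Let us compare these results with earlier work. Log resolutions give lower bounds for $\wa(f)$, see \cite[Corollary~D]{MP1}. A possible upper bound by a log canonical threshold is discussed in \cite{Mus}. The exact descriptions that we know of are cohomological or analytic. They use Hodge ideals or higher multiplier ideals (see \cite{MP1}, \cite{Sai3}, \cite{DY}), higher direct images of logarithmic forms \cite{CM}, or poles of Archimedean zeta functions \cite{DLY}. The closest to Theorem~\ref{thmA} is that of Chen and Musta\c{t}\u{a} \cite{CM}. Like their proof, and like that of Budur and Saito \cite{BS} for multiplier ideals, ours rests on Saito's direct image theorem.

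The additional step is to extend the ground field to $\Lambda$. The resolution then has an affine open subset that contains the centers of all valuations coming from $X$, and on this subset a hypercohomology class is represented by a single differential operator. Extending valuations in this way is the classical device behind Kronecker function rings. Bounding the order of a cohomology class by the vanishing orders of a representative goes back to Varchenko \cite{Var}. Concerning Theorem~\ref{thmD}, another description of $\mu_*\omega_{\widetilde Z}$ by multiplier ideals, defined on $Z$ itself, is given in \cite{dFD}.

Section~\ref{sec_prelim} collects the facts that we need about lifts and $V$-filtrations. We prove Theorem~\ref{thmA} and Corollary~\ref{corB} in Section~\ref{sec_formula}, and Theorem~\ref{thmD} and Proposition~\ref{propC} in Section~\ref{sec_jacobian}. Section~\ref{sec_examples} contains examples. In Section~\ref{sec_universal} we discuss universal ideals and a question that we leave open.

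\section{Lifts and the $V$-filtration}\label{sec_prelim}

In this section and the next one, $X$ and $f$ are as in Theorem~\ref{thmA}. We write $dx=dx_1\wedge\ldots\wedge dx_n$. The coefficients of an operator $Q=\sum_{\gamma}q_{\gamma}\partial^{\gamma}$ are given by
\begin{equation}\label{eq_coeff}
\gamma!\,q_{\gamma}=\sum_{\nu\leq\gamma}\binom{\gamma}{\nu}(-x)^{\gamma-\nu}Q(x^{\nu}).
\end{equation}
Hence, if $Q$ maps $R$ into some $R$-module of rational functions, then all $q_{\gamma}$ lie in that module.

Suppose that $Y\to X$ is proper and birational, with $Y$ smooth. Let $E=\sum_iE_i$ be a reduced simple normal crossing divisor on $Y$ containing the exceptional divisors. For every divisorial valuation $v$, we have
\begin{equation}\label{eq_discrep}
A_X(v)=\big(A_Y(v)-v(E)\big)+\sum_iv(E_i)A_X(\ord_{E_i})\quad\text{and}\quad A_Y(v)\geq v(E).
\end{equation}

For a left $\cD_X$-module $M$, we put $B_M=\bigoplus_{j\geq 0}M\partial_t^j\delta$. This is a $\cD_X\langle t,\partial_t\rangle$-module, with
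$$\partial_i\cdot u\partial_t^j\delta=\partial_i(u)\partial_t^j\delta-\partial_i(f)u\partial_t^{j+1}\delta
\quad\text{and}\quad
t\cdot u\partial_t^j\delta=fu\partial_t^j\delta-ju\partial_t^{j-1}\delta.$$
We write $B_X$ for $B_{\cO_X}$ and put $F_kB_X=\bigoplus_{j\leq k}\cO_X\partial_t^j\delta$. We use the same notation on smooth varieties over $X$, for the pull-back of $f$.

\begin{lem}\label{lem_basic}
A generic operator $P$ of order $\leq k$ is a $k$-lift if and only if $P\delta=(-\partial_t)^k\delta$. In this case $d_P(v)\geq k\cdot v(J_f)$ for all $v$, and there is an effective divisor $D_P$ on a smooth birational model of $X$ such that $d_P(v)=v(D_P)$ for all $v$.
\end{lem}

\begin{proof}
By the chain rule, there are $u_0,\ldots,u_k\in R_\Lambda[1/h]$ such that
$$P\big(\varphi(f)\big)=\sum_ju_j\varphi^{(j)}(f)\quad\text{for all }\varphi,\quad\text{and}\quad P\delta=\sum_ju_j(-\partial_t)^j\delta.$$
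Taking $\varphi=1,t,\ldots,t^k$, we see that $P$ is a $k$-lift if and only if $u_k=1$ and $u_j=0$ for $j<k$. This gives the first assertion. Since $u_k=\sum_{|\beta|=k}g_{\beta}\prod_i\partial_i(f)^{\beta_i}$, the equality $u_k=1$ implies $d_P(v)\geq k\cdot v(J_f)$.

After multiplying by a nonzero element of $\Lambda$, we can write $g_{\beta}=p_{\beta}/h^e$, with $p_{\beta}\in R[T]$. Let $\frq\subseteq R$ be generated by the coefficients of all $p_{\beta}$, and let $\frh=(h_1,\ldots,h_N)$. Then $d_P(v)=e\cdot v(\frh)-v(\frq)$. This defines a divisor $D_P$ on a log resolution of $\frh\frq$, which is effective because $d_P\geq 0$.
\end{proof}

By (\ref{eq_discrep}), the inequalities defining $\lct(P)$ and $\lct(P;f)$ can be tested on finitely many divisors, on a log resolution of $f\frh\frq$. When these thresholds are finite, they are therefore rational, and the infimum and the supremum are achieved.

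We next recall the $V$-filtration of Kashiwara and Malgrange, referring to \cite{CDM} for details. Let $M$ be $\cO_X$ or its localization along a divisor. Then $B_M$ carries a decreasing, exhaustive, discrete filtration $(V^{\alpha}B_M)_{\alpha\in\Q}$ by $\cD_X$-submodules. We have $tV^{\alpha}\subseteq V^{\alpha+1}$ and $\partial_tV^{\alpha}\subseteq V^{\alpha-1}$, and $\partial_tt-\alpha$ is nilpotent on $\Gr_V^{\alpha}$. Moreover, $V^{\alpha}B_X=B_X\cap V^{\alpha}B_M$, and $V^{\alpha}B_M=B_M$ away from $H$.

\begin{lem}\label{lem_Saito}
For $k\geq 0$ and rational $\alpha\leq 1$, we have $\partial_t^k\delta\in V^{\alpha}B_X$ if and only if $\wa(f)\geq k+\alpha$.
\end{lem}

\begin{proof}
For $0<\alpha\leq 1$, this is a theorem of Saito \cite[(1.3.8)]{Sai3}; see also \cite[Section~2]{CM}. Since $\wa(f)>0$, it follows that both conditions hold when $k=0$ and $\alpha\leq 0$.

Suppose that $k\geq 1$ and $\alpha\leq 0$. For $\mu<1$, the operator $t\partial_t$ is invertible on $\Gr_V^{\mu}$, so $\partial_t\colon\Gr_V^{\mu}\to\Gr_V^{\mu-1}$ is injective. Hence $\partial_t^k\delta\in V^{\alpha}$ if and only if $\partial_t^{k-1}\delta\in V^{\alpha+1}$, and we conclude by induction on $k$.
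\end{proof}

The next lemma records the well-known normal crossing case.

\begin{lem}\label{lem_snc}
Let $\pi\colon Y\to X$ be a log resolution of $(X,H)$ that is an isomorphism over $X\smallsetminus H$. Put $D=\pi^*H$ and $E=D_{\rm red}$. For $0<\alpha\leq 1$ and $j\geq 0$, we have
$$F_jB_Y\cap V^{\alpha}B_Y=F_j\cD_Y\cdot\cO_Y\big(E-\lceil\alpha D\rceil\big)\delta,$$
where $F_j\cD_Y$ is the sheaf of operators of order $\leq j$.
\end{lem}

\begin{proof}
Away from $E$ this is clear, since $f$ is smooth there. Near a point of $E$ we may work \'etale locally and write $f=y_1^{a_1}\cdots y_l^{a_l}$, with all $a_i>0$. Put $c_i=\lceil\alpha a_i\rceil-1$ and $w=y^c\delta$. We have $V^{\alpha}B_Y=\cD_Yw$ by \cite[Theorem~3.4]{Sai2} (see also \cite[Section~2]{BS}). It is thus enough to show that if $Qw\in F_jB_Y$ and $Q$ has order $p>j$, then $Qw\in F_{p-1}\cD_Yw$.

The coefficient of $\partial_t^p\delta$ in $Qw$ vanishes, so the principal symbol of $Q$ vanishes on all multiples of $df$. In the coordinates $(y,\zeta)$ on the cotangent bundle, these multiples are dense in the subscheme defined by
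$$\frac{y_i\zeta_i}{a_i}-\frac{y_1\zeta_1}{a_1}\quad(2\leq i\leq l)\qquad\text{and}\qquad\zeta_i\quad(i>l).$$
This subscheme is integral, since it is flat over $\C[y_1\zeta_1]$ and integral where $y_1\zeta_1\neq 0$. The symbol of $Q$ therefore lies in the ideal generated by the displayed functions. These are the symbols of the operators $(y_i\partial_{y_i}-c_i)/a_i-(y_1\partial_{y_1}-c_1)/a_1$ and $\partial_{y_i}$, which kill $w$. We can thus lower the order of $Q$ without changing $Qw$.
\end{proof}

Finally, we state the facts about direct images that we use. Let $\pi\colon Y\to X$ be projective and birational, with $Y$ smooth, and let $M'$ be $\cO_Y$ or its localization along a divisor. As a right $\cD$-module, the direct image of $B_{M'}$ is ${\mathbf R}\pi_*C(B_{M'})$, where
$$C(B_{M'})=\Omega_Y^{n+\bullet}\otimes_{\cO_Y}B_{M'}[z_1,\ldots,z_n],\quad\text{with differential}\quad\nabla+\sum_iz_i\,dx_i\wedge.$$
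This complex lives in degrees $-n,\ldots,0$. Where $\pi$ is an isomorphism, it is a resolution of $\omega_Y\otimes B_{M'}$ via
$$\varepsilon(dx\otimes w\,z^{\beta})=(dx\otimes w)\cdot\partial^{\beta}=dx\otimes(-\partial)^{\beta}w.$$
Let $K_{k,\alpha}\subseteq C(B_Y)$ be the subcomplex whose term in degree $-i$ is
$$\bigoplus_{\beta}\Omega_Y^{n-i}\otimes\big(F_{k-i-|\beta|}B_Y\cap V^{\alpha}B_Y\big)z^{\beta}.$$
The following results are due to Saito; see \cite[Proposition~3.3.17 and Th\'eor\`eme~5.3.1]{Sai1} and \cite[Theorem~2.14]{Sai2}.
\begin{enumerate}
\item[(D1)] The image of $R^0\pi_*C(V^{\alpha}B_{M'})$ in $R^0\pi_*C(B_{M'})$ is the term $V^{\alpha}$ of the $V$-filtration of the target.
\item[(D2)] The image of $R^0\pi_*K_{k,\alpha}$ in $R^0\pi_*C(B_Y)$ is $F_k\cap V^{\alpha}$, where $F$ is the Hodge filtration of the target. Moreover, $\omega_X\otimes B_X$ is a direct summand of the target, compatibly with both filtrations and with $\varepsilon$.
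\end{enumerate}

\section{The formula for $\wa(f)$}\label{sec_formula}

We prove the two inequalities in Theorem~\ref{thmA} separately. For the first one, the point is that generic poles can be made transversal to a resolution.

\begin{prop}\label{prop_sufficient}
Let $m$ be a global section of $B_X$ and let $\alpha\in\Q$. Suppose that $m=P\delta$ for a generic operator $P$ such that $A_X(v)\geq d_P(v)+\alpha\cdot v(f)$ for all $v$. Then $m\in V^{\alpha}B_X$.
\end{prop}

\begin{proof}
With the notation of Definition~\ref{def_lift}, let $\frh=(h_1,\ldots,h_N)$. Let $\pi\colon Y\to X$ be a projective log resolution of $f\frh$ that is an isomorphism outside the zero-locus of this ideal. Write $\pi^*H=\sum_ia_iE_i$, with $a_i>0$.

We specialize $T$ to a general point of $\C^N$. This gives $\bar h\in\frh$ and $\bar g_{\beta}\in R[1/\bar h]$ such that
$$m=\sum_{\beta}\partial^{\beta}(\bar g_{\beta}\delta)\quad\text{and}\quad\ord_{E_i}(\bar g_{\beta})=\ord_{E_i}(g_{\beta})\quad\text{for all }i,\beta.$$
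By Bertini's theorem, the divisor of $f\bar h$ on $Y$ has simple normal crossings. Let $M=\cO_X[1/f\bar h]$ and $M'=\cO_Y[1/f\bar h]$. Since $\pi$ is an isomorphism where $f\bar h\neq 0$, the direct image of $B_{M'}$ is $B_M$. As $V^{\alpha}B_M$ is a $\cD_X$-module whose intersection with $B_X$ is $V^{\alpha}B_X$, it suffices to show that $g\delta\in V^{\alpha}B_M$ for each nonzero $g=\bar g_{\beta}$. By (D1), this follows if $g\,dx\otimes\delta$ is a section of $\omega_Y\otimes V^{\alpha}B_{M'}$.

This only needs to be checked \'etale locally at points of $\pi^{-1}(H)$. There we can choose coordinates such that $f=y_1^{a_1}\cdots y_l^{a_l}$ and $g\,dx=u\,y^c\,dy$, with $u$ regular and $c\in\Z^n$, and such that
$$c_i+1=A_X(\ord_{E_i})+\ord_{E_i}(g)\geq\alpha a_i\quad\text{for}\quad i\leq l.$$
If $w=y^c\delta$ and $s=-\partial_tt$, then
$$\partial_{y_1}^{a_1}\cdots\partial_{y_l}^{a_l}\cdot tw=b(s)w,\quad\text{where}\quad b(s)=\prod_{i=1}^l\prod_{j=1}^{a_i}(a_is+c_i+j).$$
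Hence, if $w\in V^{\mu}$ has nonzero image in $\Gr_V^{\mu}$, then $b(-\mu)=0$. All roots of $b$ are $\leq-\alpha$, so $w\in V^{\alpha}B_{M'}$, as required.
\end{proof}

For the converse, we have to produce one operator that works for all valuations at once.

\begin{prop}\label{prop_necessary}
Let $\alpha\leq 1$ be rational and let $m$ be a nonzero global section of $F_kB_X\cap V^{\alpha}B_X$. Then $m=P\delta$ for a generic operator $P$ of order $\leq k$ such that
$$A_X(v)\geq d_P(v)+\alpha\cdot v(f)\quad\text{for all }v,$$
with strict inequality whenever $v(f)=0$.
\end{prop}

\begin{proof}
The argument has four steps.

\noindent{\bf Step 1}. We reduce to the case $0<\alpha\leq 1$. Choose an integer $j\geq 0$ with $0<\alpha+j\leq 1$, so that $t^jm\in F_kB_X\cap V^{\alpha+j}B_X$. Suppose that $Q$ satisfies the conclusion for $t^jm$ and $\alpha+j$. Then $P=Q\circ f^{-j}$ is a generic operator, with $h$ replaced by $fh$, and $d_P(v)=d_Q(v)+j\cdot v(f)$. Moreover, $t^jP\delta=Q\delta=t^jm$. Since $t$ acts injectively, we get $P\delta=m$.

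\noindent{\bf Step 2}. From now on $0<\alpha\leq 1$. Let $\pi\colon Y\to X$, $D$, and $E$ be as in Lemma~\ref{lem_snc}, with $\pi$ projective, and put $K=K_{k,\alpha}$. Since $X$ is affine, (D2) gives a class $\theta\in{\mathbf H}^0(Y,K)$ whose restriction over $X\smallsetminus H$ is mapped by $\varepsilon$ to $dx\otimes m$.

The morphism $\pi$ is the blow-up of some ideal $\frh=(h_1,\ldots,h_N)$. Define $\Lambda$ and $h$ as in Definition~\ref{def_lift}, and consider the affine chart
$$W=\Spec R_\Lambda[\frh/h]\subseteq Y_\Lambda.$$
The terms of $K$ are coherent sheaves and its differentials are differential operators, so $K$ extends $\Lambda$-linearly to a complex $K_\Lambda$ on $Y_\Lambda$. Since $W$ is affine and $K$ lives in nonpositive degrees, ${\mathbf H}^0(W,K_\Lambda)$ is a quotient of $\Gamma(W,K_\Lambda^0)$. The pull-back of $\theta$ is thus represented by some $\sum_{\beta}\eta_{\beta}z^{\beta}$. Here $\eta_{\beta}$ is a section over $W$ of the extension to $Y_\Lambda$ of $\omega_Y\otimes(F_{k-|\beta|}B_Y\cap V^{\alpha}B_Y)$. Restricting to the open subset $\Spec R_\Lambda[1/fh]$ of $W$ and applying $\varepsilon$, we get
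\begin{equation}\label{eq_rep}
dx\otimes m=\sum_{\beta}\eta_{\beta}\cdot\partial^{\beta}.
\end{equation}

\noindent{\bf Step 3}. We now construct $P$. Consider the sheaf of rational functions
$$\cL=\cO_Y\big(K_{Y/X}+E-\lceil\alpha D\rceil\big),\quad\text{so that}\quad\cL\cdot dx=\omega_Y\big(E-\lceil\alpha D\rceil\big).$$
By Lemma~\ref{lem_snc}, and since $W$ is affine, each $\eta_{\beta}$ is a finite sum of terms $(g\,dx\otimes\delta)\cdot Q$. Here $g\in\Gamma(W,\cL_\Lambda)$ and $Q$ is a $\Lambda$-linear differential operator on $W$ of order $\leq k-|\beta|$. Such a $Q$ maps $R$ into $\cO(W)$. By (\ref{eq_coeff}), we can therefore write $Q=\sum_{|\gamma|\leq k-|\beta|}q_{\gamma}\partial^{\gamma}$, with $q_{\gamma}\in\cO(W)$. We have
$$(g\,dx\otimes\delta)\cdot q_{\gamma}\partial^{\gamma+\beta}=dx\otimes(-\partial)^{\gamma+\beta}(gq_{\gamma}\delta).$$
Substituting in (\ref{eq_rep}), we obtain $m=P\delta$, where $P=\sum_{|\beta|\leq k}\partial^{\beta}\circ g_{\beta}$ and $g_{\beta}\in\Gamma(W,\cL_\Lambda)$.

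The morphism $\pi$ is an isomorphism over $\Spec R_\Lambda[1/h]$, and $\lceil\alpha D\rceil\geq E$. Hence all $g_{\beta}$ lie in $R_\Lambda[1/h]$, and $P$ is a generic operator.

\noindent{\bf Step 4}. Let $v$ be any divisorial valuation on $X$. Its extension is trivial on $\Lambda$ and satisfies $v(h)=v(\frh)$. It is therefore nonnegative on $\cO(W)$, that is, its center on $Y_\Lambda$ lies in $W$. It follows that $v(g_{\beta})\geq v(\lceil\alpha D\rceil-E-K_{Y/X})$ for all $\beta$. Since $A_X(v)=A_Y(v)+v(K_{Y/X})$, we conclude that
$$A_X(v)-d_P(v)\geq A_Y(v)-v(E)+v\big(\lceil\alpha D\rceil\big)\geq\alpha\cdot v(f).$$
If $v(f)=0$, then the middle expression equals $A_Y(v)>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
Put $\alpha_0=\min\{\wa(f)-k,1\}$. By Lemma~\ref{lem_Saito}, we have $(-\partial_t)^k\delta\in V^{\alpha_0}B_X$. Proposition~\ref{prop_necessary} and Lemma~\ref{lem_basic} then give a $k$-lift $P$ with $\lct(P;f)\geq\alpha_0$.

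Conversely, let $P$ be a $k$-lift and let $\alpha\in\Q$ satisfy $A_X(v)\geq d_P(v)+\alpha\cdot v(f)$ for all $v$. Taking for $v$ the order along a component of $H$ and using $d_P\geq 0$, we see that $\alpha\leq 1$. Proposition~\ref{prop_sufficient} gives $\partial_t^k\delta\in V^{\alpha}B_X$, and so $\alpha\leq\wa(f)-k$ by Lemma~\ref{lem_Saito}. Hence $\lct(P;f)\leq\alpha_0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{corB}]
We use the characterizations in terms of $\wa(f)$ recalled in the Introduction. By definition, $\lct(P)\geq 1$ if and only if $\lct(P;f)\geq 0$, so ii) follows from Theorem~\ref{thmA}.

Suppose that $\wa(f)>k+1$. Proposition~\ref{prop_necessary}, applied to $(-\partial_t)^{k+1}\delta$ with a small $\alpha>0$, gives a $(k+1)$-lift $P$ with $A_X(v)>d_P(v)$ for all $v$. Since $\lct(P)$ is either infinite or achieved by some $v$, we have $\lct(P)>1$. Conversely, if $\lct(P)>1$, then there is $\epsilon>0$ such that
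$$A_X(v)-d_P(v)\geq\epsilon A_X(v)\geq\epsilon\lct(f)\cdot v(f)\quad\text{for all }v.$$
Hence $\lct(P;f)>0$, and Theorem~\ref{thmA} gives $\wa(f)>k+1$.
\end{proof}

\begin{rmk}
Theorem~\ref{thmA} also computes the minimal exponent of a subscheme of $X$ defined by a regular sequence $f_1,\ldots,f_r$. Indeed, by \cite[Theorem~1.1]{CDMO}, this is the minimal exponent of the function $\sum_iy_if_i$ on $X\times(\A^r\smallsetminus\{0\})$.
\end{rmk}

\section{The square of the Jacobian ideal in arbitrary codimension}\label{sec_jacobian}

Let $X$, $\fra$, $r$, and $\frc$ be as in Theorem~\ref{thmD}. All assertions are local, so we assume that $X$ is affine. We write $J=J_r(\fra)$, and we let $\Sigma$ be the union of the singular locus of $X$ and the zero-locus of $\frc$.

Let $\pi\colon Y\to X$ be the functorial log resolution of $(X,\frc)$, see \cite[Theorems~3.35 and 3.36]{Kol}. It is projective and an isomorphism outside $\Sigma$, and $E=\pi^{-1}(\Sigma)=\sum_iE_i$ is a simple normal crossing divisor. We use the following standard consequence of functoriality: a derivation of $\cO_X$ that preserves $\frc$ lifts to a section of $T_Y(-\log E)$. The reason is that its local flow preserves the pair $(X,\frc)$, and hence lifts to a flow on $Y$ that preserves $E$ (see \cite[Section~4]{GKK} for this argument). We write
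$$\frc\cdot\cO_Y=\cO_Y(-F)\quad\text{and}\quad\fra\cdot\cO_Y=\frb\cdot\cO_Y(-F).$$

The next lemma plays the role that Tougeron's formal equivalence argument plays in \cite[Section~2]{CKM}.

\begin{lem}\label{lem_transversal}
For every closed point $y$ in the zero-locus of $\frb$, there are germs $w_1,\ldots,w_r\in\frb_y$ and $\zeta_1,\ldots,\zeta_r\in T_Y(-\log E)_y$ such that $\zeta_i(w_j)(y)=\delta_{ij}$. Consequently, the $w_j$ and the equations of the components of $E$ through $y$ are part of a system of coordinates, and
\begin{equation}\label{eq_transversal}
A_Y(v)-v(E)\geq r\cdot v(\frb)\quad\text{for every divisorial valuation }v.
\end{equation}
\end{lem}

\begin{proof}
The ideal $\frc\cdot\cO_{Y,y}$ is principal, and no element of $\fra$ generates it. It is therefore generated by some $e=u\Delta$, with $u\in J$ and $\Delta=\det\big(\xi_i(f_j)\big)$, where $f_1,\ldots,f_r\in\fra$.

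Let $\eta_i(g)$ be the determinant obtained from $\Delta$ by replacing $f_i$ with $g$. Then $\eta_i$ is a derivation, $\eta_i(f_j)=\delta_{ij}\Delta$, and $\eta_i(\fra)\subseteq J$. The derivation $\zeta_i=u\eta_i$ maps both $\fra$ and $J^2$ into $J^2$. It thus preserves $\frc$, and so it lifts to a section of $T_Y(-\log E)$. For $w_j=f_j/e\in\frb_y$, we have
$$\zeta_i(w_j)=\delta_{ij}-w_j\cdot\frac{\zeta_i(e)}{e}.$$
Since $\zeta_i(e)/e$ is regular at $y$ and $w_j(y)=0$, we obtain the first assertion.

The vectors $\zeta_i(y)$ are tangent to every component of $E$ through $y$, which gives the assertion about coordinates. If $v(\frb)>0$, we apply it at a point in the center of $v$ on $Y$, and get $A_Y(v)\geq v(E)+\sum_jv(w_j)$. This proves (\ref{eq_transversal}), the case $v(\frb)=0$ being clear.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmD}]
Recall that $g\in\cJ(X,\fra^{\lambda})$ if and only if $v(g)+A_X(v)>\lambda\cdot v(\fra)$ for all $v$. Since $\fra\subseteq\frc$, the inclusion ``$\subseteq$'' in (\ref{eq_mult}) is clear. Conversely, let $g\in\cJ(X,\frc^{\lambda})$ be nonzero, with $0\leq\lambda<r$. The numbers
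$$\epsilon_i=\ord_{E_i}(g)+A_X(\ord_{E_i})-\lambda\cdot\ord_{E_i}(F)$$
are then positive. Formula (\ref{eq_discrep}) holds also in this setting, and $v(\fra)=v(F)+v(\frb)$. Together with (\ref{eq_transversal}), this gives
$$v(g)+A_X(v)-\lambda\cdot v(\fra)\geq\left(1-\frac{\lambda}{r}\right)\big(A_Y(v)-v(E)\big)+\sum_i\epsilon_iv(E_i).$$
Both terms on the right are nonnegative, and they cannot both vanish, since $A_Y(v)>0$. This proves (\ref{eq_mult}). As $X$ has canonical singularities, we deduce that
\begin{equation}\label{eq_min}
\min\{\lct(\fra),r\}=\min\{\lct(\frc),r\}.
\end{equation}

Suppose now that $\fra$ is generated by a regular sequence $f_1,\ldots,f_r$. We view the $f_j$ as sections of $\cO_Y(-F)$; their common zero scheme $\widetilde Z$ is defined by $\frb$. The elements $w_j$ in Lemma~\ref{lem_transversal} are linearly independent in $\frb_y/\frm_y\frb_y$, which has dimension $\leq r$, so they generate $\frb_y$. Hence $\widetilde Z$ is smooth, of pure codimension $r$, with no component contained in $E$.

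Note that $X$ is smooth at every smooth point of $Z$. By the Jacobian criterion, the smooth locus of $Z$ is therefore $Z\smallsetminus\Sigma$. It follows that $\widetilde Z$ is a resolution of the union of the generically reduced components of $Z$.

By adjunction, the Koszul complex of $f_1,\ldots,f_r$ gives an exact sequence
$$0\to\omega_Y\to\omega_Y(-F)^{\oplus r}\to\cdots\to\omega_Y\big(-(r-1)F\big)^{\oplus r}\to\omega_Y(-rF)\to\omega_{\widetilde Z}\to 0.$$
Since $-F$ is $\pi$-nef, relative Kawamata-Viehweg vanishing gives $R^i\pi_*\omega_Y(-jF)=0$ for $i>0$ and $j\geq 0$. The sequence thus stays exact after applying $\pi_*$. Since $\pi_*\omega_Y(-jF)=\cJ(X,\frc^j)\cdot\omega_X$, we obtain an exact sequence
\begin{equation}\label{eq_Koszul}
0\to\fra\cdot\cJ(X,\frc^{r-1})\cdot\omega_X\to\cJ(X,\frc^r)\cdot\omega_X\to\pi_*\omega_{\widetilde Z}\to 0.
\end{equation}
Outside $\Sigma$, the surjection is the residue map $\omega_X\to\omega_Z$ defined by $f_1,\ldots,f_r$. If $Z$ is reduced, then $Z\smallsetminus\Sigma$ is dense in $Z$ and $\omega_Z$ is invertible, so we obtain ii). Recall here that $\mu_*\omega_{\widetilde Z}$ does not depend on the resolution.

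We turn to i). If $Z$ is not reduced, then, being Cohen-Macaulay, it is not reduced at the generic point of some component. At that point $\pi_*\omega_{\widetilde Z}$ vanishes, so $\cJ(X,\frc^r)\subseteq\fra$ there by (\ref{eq_Koszul}). Hence $\lct(\frc)\leq r$.

If $Z$ is reduced, we use Kempf's criterion: a reduced Cohen-Macaulay scheme has rational singularities if and only if $\mu_*\omega_{\widetilde Z}=\omega_Z$ (see \cite[Section~5.1]{KM}). By ii), this holds if and only if $\cJ(X,\frc^r)$ is trivial along $Z$. This ideal is trivial outside $Z$ in any case, so the condition says that $\lct(\frc)>r$.

Finally, if $\lct(\frc)\leq r$, then $\lct(\fra)\leq r$ as well, and (\ref{eq_min}) gives $\lct(\frc)=\lct(\fra)$.
\end{proof}

Locally, every reduced subscheme of pure codimension $r$ in a smooth variety lies in a reduced complete intersection of codimension $r$. The following criterion therefore applies to all reduced Cohen-Macaulay schemes of finite type over $\C$.

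\begin{cor}\label{cor_CM}
Suppose that $\fra$ defines a reduced complete intersection $Z$ of codimension $r$ in $X$. Let $Z'$ be a union of irreducible components of $Z$, with ideal $I$. If $Z'$ is Cohen-Macaulay, then it has rational singularities if and only if
$$(\fra:I)\subseteq\fra+\cJ(X,\frc^r).$$
\end{cor}

\begin{proof}
The sheaf $\omega_{Z'}=(\fra:I)\cdot\omega_Z$ consists of the sections of $\omega_Z$ that vanish on the other components of $Z$. Hence the push-forward of the canonical sheaf of a resolution of $Z'$ is $\omega_{Z'}\cap\mu_*\omega_{\widetilde Z}$. By Kempf's criterion, $Z'$ has rational singularities if and only if $\omega_{Z'}\subseteq\mu_*\omega_{\widetilde Z}$. We conclude by Theorem~\ref{thmD}ii).
\end{proof}

We now return to hypersurfaces in smooth varieties.

\begin{proof}[Proof of Proposition~\ref{propC}]
We take $\fra=(f)$ and $r=1$, so that $\frc=(f,J_f^2)$ and $E=F_{\rm red}$. Evaluation on $f$ gives an $\cO_Y$-linear map
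$$T_Y(-\log E)\otimes\cO_Y(F)\to\cO_Y.$$
We claim that it is surjective. On the zero-locus of $\frb$, this follows from Lemma~\ref{lem_transversal}. At the other points of $E$, it holds because $f$ is a unit times a nonconstant monomial in the equations of $E$. At the remaining points, it holds because $f$ is smooth.

Write $\pi$ as a blow-up and let $W\subseteq Y_\Lambda$ be the affine chart defined in the proof of Proposition~\ref{prop_necessary}. Over $W$ there is a section $\xi$ of $T_Y(-\log E)\otimes\cO_Y(F)$ with $\xi(f)=1$. Then $P=\xi^k$ is a $k$-lift, with coefficients in $R_\Lambda[1/fh]$. If $P=\sum_{\beta}\partial^{\beta}\circ g_{\beta}$, then its formal adjoint is
$$P^*=(-\xi-\dvg\xi)^k=\sum_{\beta}g_{\beta}(-\partial)^{\beta},$$
where the divergence is taken with respect to $dx$.

The divisor of $dx$ on $Y$ is supported on $E$, so logarithmic vector fields have regular divergence. It follows that $\xi+\dvg\xi$ maps $\cO_W(jF)$ to $\cO_W\big((j+1)F\big)$. By (\ref{eq_coeff}), all $g_{\beta}$ are sections of $\cO_W(kF)$. Since every $v$ has its center in $W$, we get $d_P(v)\leq k\cdot v(F)=k\cdot v(f,J_f^2)$.

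Let $\alpha=\min\{\lct(\frc)-k,1\}$. By (\ref{eq_discrep}) and (\ref{eq_transversal}), we have
\begin{equation}\label{eq_bound}
A_X(v)\geq v(\frb)+(k+\alpha)\cdot v(F)\geq k\cdot v(F)+\alpha\cdot v(f)
\end{equation}
for all $v$. Hence $\lct(P;f)\geq\alpha$.
\end{proof}

\section{Three examples}\label{sec_examples}

We first exhibit optimal lifts for a family in which (\ref{eq_CKM}) is often strict.

\begin{eg}\label{eg_diagonal}
Let $f=x_1^{a_1}+\ldots+x_n^{a_n}$, with all $a_i\geq 2$. It is well known that $\wa(f)=\sum_i1/a_i$. Put
$$\eta=\sum_iT_ix_i\partial_i,\qquad h=\eta(f),\qquad\frh=(x_1^{a_1},\ldots,x_n^{a_n}).$$
Then $P=(h^{-1}\eta)^k$ is a $k$-lift. The ring $S=R_\Lambda[\frh/h]$ is preserved by $\eta$ and contains both $\eta(h)/h$ and $\dvg\eta$. Hence $P^*(S)\subseteq h^{-k}S$, and $d_P(v)\leq k\cdot v(\frh)$ by (\ref{eq_coeff}).

On a toric log resolution of $\frh$, the strict transform of $H$ has normal crossings with the toric boundary. Since $\lct(\frh)=\sum_i1/a_i$, the computation in (\ref{eq_bound}) gives $\lct(P;f)\geq\min\{\wa(f)-k,1\}$. Thus $P$ achieves the maximum in Theorem~\ref{thmA}.

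If all $a_i$ are equal to $d$ and $3\leq d<n$, then $\wa(f)=\frac nd$, while $\lct(f,J_f^2)=\frac{n+d-2}{2d-2}$ by \cite[Example~5.2]{CKM}. For instance, the Fermat cubic in $7$ variables is $1$-rational, although $\lct(f,J_f^2)=2$. The $2$-lift above detects this, since it has $\lct(P)\geq 7/6$.
\end{eg}

The next example shows that in Theorem~\ref{thmA} the lift cannot be allowed to depend on the valuation.

\begin{eg}
Let $f=x_1x_2+x_3x_4$, so that $\wa(f)=2$, and let $\frm=(x_1,\ldots,x_4)$. Blowing up the origin, we see that $A_X(v)\geq 2v(\frm)+v(f)$ for all $v$. Given $v$, we may assume by symmetry that $v(x_2)=v(\frm)$. The $2$-lift $P=\partial_1^2\circ x_2^{-2}$ then satisfies $A_X(v)\geq d_P(v)+v(f)$ for this particular $v$. Nevertheless, Theorem~\ref{thmA} says that $\lct(P;f)\leq 0$ for every $2$-lift $P$.
\end{eg}

The last example illustrates Theorem~\ref{thmD}.

\begin{eg}
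Let $Z\subseteq\A^n$ be the cone over a smooth complete intersection of $r<n$ hypersurfaces of degree $d\geq 2$. On the blow-up of the origin, let $e$ be a local equation of the exceptional divisor, and let $w_1,\ldots,w_r$ define the strict transform of $Z$. The pull-back of $\frc$ is $e^d\cdot(w_1,\ldots,w_r,e^{2r(d-1)-d})$. Hence
$$\lct(\frc)=\min\left\{\frac nd,\ r+\frac{n-rd}{2r(d-1)}\right\}.$$
This is $>r$ exactly when $n>rd$, which is the condition for $Z$ to have rational singularities. Otherwise, it equals $\frac nd=\lct(\fra)$.
\end{eg}

\section{Universal ideals and an open question}\label{sec_universal}

The formula in Theorem~\ref{thmA} involves a maximum over auxiliary data, and one might hope instead to enlarge $(f,J_f^2)$ in closed form. We show that this cannot be done by polynomials in the derivatives of $f$.

Consider the polynomial ring $\C[u_{\beta}\mid\beta\in\Z_{\geq 0}^n]$. For an ideal $\cI$ in this ring and $f\in\C[x_1,\ldots,x_n]$, let $\cI(f)$ be the ideal obtained by substituting $\partial^{\beta}f$ for $u_{\beta}$. The ideal $\cI_0=(u_0)+(u_{e_1},\ldots,u_{e_n})^2$ satisfies $\cI_0(f)=(f,J_f^2)$.

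\begin{prop}\label{prop_universal}
If $\cI\supsetneq\cI_0$, then there is a polynomial $f$ with an ordinary double point at the origin such that $\lct_0\big(\cI(f)\big)>\wa_0(f)$.
\end{prop}

\begin{proof}
The ideal $\cI$ contains a nonzero element $Q=a+\sum_ib_iu_{e_i}$, where $a$ and the $b_i$ only involve the $u_{\beta}$ with $|\beta|\geq 2$. Let $\frm$ be the ideal of the origin and let $f\in\frm^2$ be a general polynomial of large degree. Near the origin we have $J_f=\frm$, and $\wa_0(f)=n/2$.

If $a\neq 0$, then $Q(f)$ does not vanish at the origin. If $a=0$, then $Q(f)$ has a nonzero linear term, because the Hessian of $f$ is nondegenerate. In both cases $\cI(f)$ contains $(\ell)+\frm^2$ near the origin, for some nonzero linear form $\ell$. Hence $\lct_0\big(\cI(f)\big)\geq(n+1)/2$.
\end{proof}

Corollary~\ref{corB} says exactly when the best value of $\lct(P)$ is $>1$ or $\geq 1$. We have not determined that value when it is less than $1$. By analogy with the equality $\lct(f,J_f^2)=\lct(f)$ for singularities that are not rational, we ask the following.

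\begin{question}
If $k\geq\wa(f)$, is the supremum of $\lct(P)$ over all $k$-lifts equal to $\wa(f)/k$?
\end{question}

\end{document}
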